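# Tilings of the 3-sphere by congruent tetrahedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all tetrahedra that tile the 3-sphere face-to-face. Mirror images are allowed and no symmetry of the tiling is assumed. Besides the cones over triangles that tile the 2-sphere, there are 2 continuous families, 3 infinite discrete families and 27 sporadic tetrahedra. We also show that one of the sporadic tetrahedra has no tile-transitive face-to-face tiling.

*2020 Mathematics Subject Classification:* 52C22, 05B45

## 1. Introduction

The problem of dividing a space into congruent triangles or tetrahedra goes back to Sommerville [11]. For $S^2$, its edge-to-edge version was settled by Ueno and Agaoka [12]; see also [3]. Work on tetrahedra has concentrated on Euclidean space [1, 2, 6]. For $S^3$, the classifications we know of assume a group acting transitively on the tiles, as for reflection groups [4] and in the work of Molnár, Prok and Szirmai [9]. Here we find all the tiles without that assumption.

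A tetrahedron $T=ABCD\subset S^3$ is the spherical convex hull of four linearly independent points. A *tiling* is a covering of $S^3$ by $f$ congruent copies of $T$ with disjoint interiors, in which every face of a tile is a face of another tile. Angles and lengths are measured in units of $\pi$, and $\cos\theta$ abbreviates $\cos\pi\theta$. We write $[AB]$ for the dihedral angle at $AB$. The six angles determine $T$, and we write
$$T=([AB],[AC],[AD];\ [CD],[BD],[BC]).$$
We call $T$ a *cone* with apex $A$ if the last three angles are $\frac12$, or equivalently $AB=AC=AD=\frac12$.

By [12, 3], the triangles that tile $S^2$ edge-to-edge are those with angle sum $2$, those with angles $(\theta,1-\theta,\frac1n)$, $n\ge2$, and
$$\begin{gathered}(\tfrac12,\tfrac12,\tfrac2n),\quad(\tfrac2n,\tfrac{n-1}{2n},\tfrac{n-1}{2n}),\quad(\tfrac12,\tfrac1n,\tfrac{n-1}{2n})\qquad(n\ge3),\\ (\tfrac12,\tfrac13,\tfrac14),\ (\tfrac12,\tfrac13,\tfrac15),\ (\tfrac23,\tfrac14,\tfrac14),\ (\tfrac23,\tfrac15,\tfrac15),\ (\tfrac25,\tfrac13,\tfrac13).\end{gathered}\tag{1.1}$$
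With $\theta$ defined by $2\cos\theta\cos\frac1s=\cos\frac1r$, put
$$H(p,r,s)=(\theta,1-\theta,\tfrac1p;\tfrac1r,\tfrac12,\tfrac1s),\qquad K(r,s)=(2\theta,1-\theta,1-\theta;\tfrac1r,\tfrac1s,\tfrac1s).$$

**Theorem.** *A tetrahedron tiles $S^3$ face-to-face if and only if it appears, up to relabelling, in Table 1 or Table 2.*

| family | tetrahedron | $f$ |
|---|---|---|
| cones | $(\alpha,\beta,\gamma;\frac12,\frac12,\frac12)$, where $f'$ triangles $(\alpha,\beta,\gamma)$ tile $S^2$ edge-to-edge | $2f'$ |
| five tiles | $AB=BC=CD=a$, $CA=AD=DB=b$, $\cos a+\cos b=-\frac12$ | $5$ |
| half spindles | $(\theta,1-\theta,\frac12;\frac13,\frac13,\frac12)$, $\frac14<\theta<\frac12$ | $48$ |
| joins | $(\frac2p,\frac12,\frac12;\frac2q,\frac12,\frac12)$, $p,q\ge3$ | $pq$ |
| half joins | $H(2,r,4)$, $r\ge3$ | $8r^2$ |
| quarter joins | $K(r,4)$, $r\ge3$ | $4r^2$ |

*Table 1: The infinite families.*

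| tetrahedron | parameters | $f$ |
|---|---|---|
| $(\frac1p,\frac1q,\frac12;\frac1r,\frac12,\frac12)$ | $pqr=333,334,343,335$ | $120,384,1152,14400$ |
| $(\frac2p,\frac1q,\frac1q;\frac1r,\frac12,\frac12)$ | $333,334,433,343,335,533$ | $60,192,192,576,7200,7200$ |
| $(\frac2p,\frac1q,\frac1q;\frac2r,\frac1q,\frac1q)$ | $333,334,343,335$ | $30,96,288,3600$ |
| $(\frac23,\frac23,\frac23;\frac1r,\frac1r,\frac1r)$ | $r=3,5$ | $20,2400$ |
| all angles $\frac25$ | | $600$ |
| $H(p,3,s)$ | $(p,s)=(2,6),(3,4),(2,8),(4,4)$ | $240,240,2304,2304$ |
| $K(3,s)$ | $s=6,8$ | $120,1152$ |
| $(\frac15,\frac15,\frac23;\frac15,\frac15,\frac45)$ | | $900$ |
| $(\frac25,\frac25,\frac25;\frac12,\frac12,\frac15)$ | | $1200$ |
| $(\frac15,\frac15,\frac23;\frac13,\frac13,\frac35)$ | | $1440$ |
| $(\frac15,\frac15,\frac23;\frac12,\frac12,\frac25)$ | | $1800$ |

*Table 2: The 27 sporadic tetrahedra.*

When $f$ identifies an entry of Table 2, we call that entry $T_f$. The theorem lists the tiles; we do not enumerate all tilings by a given tile. What is new is the completeness of the list, and no novelty is claimed for the tile-transitive examples.

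### Construction of the tilings

Cones come from suspending a tiling of $S^2$. Joins come from dividing two orthogonal great circles into $p$ and $q$ equal arcs. In the five-tile family, $E=-(A+B+C+D)$ is a unit vector, and the pentagon $ABCDE$ has all sides $a$ and all diagonals $b$. It spans a 4-simplex with congruent facets (compare [5]). The first five rows of Table 2 come from reflection groups; see Proposition 5.

The Coxeter chambers $[r,2,r]$, $[3,3,3]$ and $[3,4,3]$ have a half-turn symmetry whose axis joins the midpoints of two opposite edges. Cut the chamber by the plane through the axis and one of these edges, and spread the cut by reflections. This gives the tiles $H(p,r,s)$.

The suspension of the triangle $(\frac12,\frac13,\frac13)$ is a chamber of a reflection group of order 24. It has a half-turn exchanging its poles, and the planes through the axis cut it into half spindles.

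The tiles $K(r,s)$ arise by joining the centre of the tile $(\frac2r,\frac2s,\frac2s;\frac2r,\frac2s,\frac2s)$ to its four faces. The value of $\theta$ for $H$ and $K$ follows from (2.5) below.

### Four tiles from the 600-cell

The binary icosahedral group $2I$ acts freely on the cells of the 600-cell by left multiplication, with five orbits. The rotation group $G=(2I\times2I)/\{\pm1\}$ permutes these orbits transitively through $A_5$. A rotation of order 5 about an edge is not a left multiplication, so it induces a 5-cycle. Hence cells with a common edge lie in different orbits.

It follows that the five cells around an edge form a cluster whose left translates tile $S^3$. The same holds for a cell together with its four neighbours. Joining the centre of each cluster to its 10 or 12 boundary triangles gives $T_{1200}$ or $T_{1440}$.

A connected vertex-transitive graph of even order has a perfect matching [7, Section 3.5]. So the cells can also be paired into 300 bipyramids. Cutting each into three around its axis gives $T_{900}$. Joining its centre to its six faces gives $T_{1800}$.

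No tiling by $T_{1800}$ is tile-transitive. Its faces at $D$ can only be glued by reflections, so every tiling comes from a matching as above. A transitive symmetry group would have order 1800 or 3600, and would meet $G$ in a subgroup of index 2, 4 or 8. But $G$ is perfect, and a Sylow 3-subgroup and a Sylow 5-subgroup generate its central quotient $A_5\times A_5$. So there is no such subgroup.

### Outline of the paper

The strategy is the one Liao and Wang [8] used for $a^3b$-quadrilaterals on $S^2$. The tiling imposes linear relations on the angles. These are either very few, which fixes the local structure, or numerous enough to make the angles rational. Equal edges then supply trigonometric Diophantine equations. On $S^3$, positivity of the Gram matrix makes these equations small enough to solve by hand.

Section 2 collects the tools. Section 3 treats two equal edges with supplementary angles, to which many cases reduce. Sections 4 and 5 prove necessity for tetrahedra other than cones, and Section 6 treats cones.

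## 2. Basic Facts

The three dihedral angles at a vertex are the angles of a spherical triangle, the *link* of the vertex. Thus
$$[AB]+[AC]+[AD]>1,\qquad [AB]+[AC]-[AD]<1.\tag{2.1}$$
Let $n_X$ be the inward unit normal of the face opposite $X$. These four vectors are linearly independent. Their sum is nonzero, and Cauchy–Schwarz is strict for $n_B+n_C$ and $n_A+n_D$. This gives
$$\textstyle\sum_e\cos[e]<2,\tag{2.2}$$
$$\cos[AB]+\cos[CD]+\cos[AC]+\cos[BD]<4\sin\tfrac{[AD]}2\sin\tfrac{[BC]}2.\tag{2.3}$$

**Lemma 1.** *Let $AB=AC$, $x=[AB]$ and $y=[AC]$. Then*
$$\cos[BD]\sin y-\cos[CD]\sin x=\cos[BC]\sin(x-y).\tag{2.4}$$
*If $x=y$, then a reflection of $T$ exchanges $B$ and $C$. If $x+y=1$, then*
$$\cos[CD]-\cos[BD]=2\cos[BC]\cos x,\tag{2.5}$$
$$\cos[BD]+\cos[CD]<2\sin\tfrac{[AD]}2\sin[BC].\tag{2.6}$$

*Proof.* The cosine law in the link of $B$ gives
$$\cos\angle ABC=\frac{\cos[BD]+\cos x\cos[BC]}{\sin x\sin[BC]}.$$
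Equating this with $\cos\angle ACB$ gives (2.4). The symmetry and (2.5) are special cases. For (2.6), apply Cauchy–Schwarz to $n_B+n_C$ and $n_A+\cos[BC]\,n_D$. ∎

**Lemma 2.** *Let $AB=AC=AD$. There are angles $\varphi_{BC},\varphi_{BD},\varphi_{CD}\in(-\frac12,\frac12)$, at least two of them positive, and a number $\lambda\in(-1,1)$ with the sign of $\cos AB$, such that*
$$[AB]=\varphi_{BC}+\varphi_{BD},\qquad\cos[BC]=\lambda\sin\varphi_{BC},$$
*and likewise for the other edges.*

*Proof.* Let $O$ be the circumcentre of $BCD$, so that $AO$ is perpendicular to $BCD$. Let $\varphi_{BC}$ be the signed angle between the planes $ABC$ and $ABO$. It equals the angle between $ABC$ and $ACO$, and is positive when $O$ is on the inner side of $BC$. It is a base angle of an isosceles triangle with legs $\angle OAB<\frac12$, so $|\varphi_{BC}|<\frac12$. The directions from $B$ to $A,O,C$ form a right triangle, which gives the second formula with $\lambda=\cos\angle ABO$. ∎

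The tiles around an edge of a tiling form its *star*. We record it as a monomial in the angles, such as $x^2y^2$; the angle sum is 2. We use two elementary principles throughout. Their analogues appear in [8] and, for Euclidean tetrahedra, in [1, 2].

**Balance.** Each of the six edges of $T$ occurs exactly $f$ times in all the stars together.

**Parity.** Name the faces so that only faces with the same name are glued, for instance by congruence class. Each edge of $T$ joins the names of its two faces. A star is then a closed walk in the graph formed by the edges of one length. In particular, a bridge of this graph has even exponent.

If all exponents of a star are even, halving them gives a *half star*, with angle sum 1. An edge that joins different names, and shares no star with other edges, therefore has angle $\frac1n$. We call such an angle a *unit fraction*. Its cosine is $0$ or at least $\frac12$.

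A tiling is *labelled* if the vertices of each tile carry the labels $A,B,C,D$ and glued faces have the same set of labels. Each gluing is then a permutation of three labels. The identity is a reflection, and a transposition is called a *flip*. A tetrahedron with two congruent faces has a nontrivial symmetry, so every tiling by an asymmetric tetrahedron is labelled. A set of edges of $T$ is *closed* if no star mixes them with other edges.

**Lemma 3.** *Suppose a closed set of at most three edges has only stars with even exponents. If its angles are at most $\frac12$ and are not all unit fractions, then the sum of their cosines exceeds 1.*

*Proof.* Suppose not. If there are three angles, their sum then exceeds 1. Also $2\alpha+\beta>1$ for any two acute angles $\alpha>\beta$ of the set. Otherwise $\beta<\frac13$ and $\cos\alpha+\cos\beta\ge\sin\frac\beta2+\cos\beta>1$.

An angle that is not a unit fraction shares a star with a different acute angle. So the largest acute angle $\alpha$ is not the smallest angle, and $\alpha>\frac13$. A half star containing $\alpha$ contains neither a second $\alpha$ nor a right angle, since the remainder would be positive and less than every angle of the set. It therefore contains at least two smaller angles. By Balance there are three angles $\alpha,\beta,\gamma$, each $\alpha$ comes with exactly two smaller ones, and these use up all $\beta$ and $\gamma$. Summing gives $\alpha+\beta+\gamma=1$, a contradiction. ∎

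**Lemma 4.** *In a labelled tiling, let $AB=AC$ and let $\{AB,AC\}$ be closed, with angles $x,y$.*

1. *If $x$ or $y$ is obtuse, then all their stars are $x^2y^2$.*
2. *If neither is obtuse and the other four angles are unit fractions, then $x,y$ are unit fractions or $T$ is a cone with apex $A$.*

*Proof.* (1) A half star containing an obtuse $x$ has one $x$ and at least one $y$. Now use Balance.

(2) Suppose $x,y$ are not both unit fractions. Then $x\ne y$, say $x>y$. By Lemma 3 and (2.2), at most one of the other four cosines is nonzero. Then (2.4) forces $\cos[BD]=\cos[CD]=\cos[BC]=0$. ∎

Call $T$ *reflective* if $T=W_J\Delta$, where $\Delta$ is a chamber of a finite reflection group $W$ of rank 4 and $W_J$ is generated by the reflections in a set $J$ of its walls. A tetrahedron whose angles are all unit fractions is a chamber [4], hence reflective. Call $T$ *rigid* if every isometry from a face onto a face, possibly the same one, extends to a symmetry of $T$.

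**Proposition 5.** *A rigid tile is reflective. Every reflective tetrahedron tiles $S^3$, and it is a cone or appears in the tables.*

*Proof.* If $T$ is rigid, adjacent tiles are mirror images in their common face. So any one tile determines the tiling, and the reflections in faces preserve it. They generate a finite group $W$, and $T$ is a union of chambers. Every mirror meeting the interior of $T$ preserves $T$, hence contains its centroid. Thus $T=W_J\Delta$, where $W_J$ is the stabilizer of the centroid. Conversely, the images of $W_J\Delta$ are the Dirichlet cells of an orbit, so they tile face-to-face.

We now count the faces of $W_J\Delta$ (compare [10]). Each component of $J$ in the Coxeter diagram is adjacent to a node outside $J$, since $T$ contains no antipodal points. A node $i\notin J$ contributes one face for each element of the $W_J$-orbit of its root. This orbit has at least $1+\rho$ elements, where $\rho$ is the total rank of the components adjacent to $i$. Equality holds exactly when there is no such component, or a single one of type $A$ attached by an end node.

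So there are four faces exactly when equality holds for every $i$ and each component is adjacent to just one outside node. Reducible diagrams give cones and joins. For $[p,q,r]$ we get, up to reversal,
$$J=\emptyset,\ \{1\},\ \{1,4\},\ \{1,2\},\ \{1,2,3\},$$
with all bonds inside $J$ labelled 3. For $D_4$, the set $J$ is empty or one end node.

These give the first five rows of Table 2, with the following overlaps. The diagram $D_4$, and $J=\{1,2\}$ in $[3,4,3]$, repeat entries with $f=192,96$. The set $J=\{1,2\}$ in $[3,3,4]$ gives $K(4,4)$. The regular tiles with $f=5,16$ are in Table 1. ∎

## 3. Equal edges with supplementary angles

We first need two lemmas on tetrahedra with $AB=BC=CD$. For these we write
$$x=[AB],\quad y=[BC],\quad z=[CD],\quad P=[AC],\quad Q=[BD],\quad R=[AD].$$
Equation (2.4), applied at $B$ and at $C$, becomes
$$\cos R\sin y=\cos z\sin x+\cos P\sin(x-y)=\cos x\sin z+\cos Q\sin(z-y).\tag{3.1}$$

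**Lemma 6.** *Let $Q$ be a unit fraction and $P,R\le\frac12$. Suppose $P,R$ are unit fractions or $\cos P+\cos R>1$. Then $x+y+z>1$. If also $\cos x+\cos y+\cos z>1$, then either $x$ or $z$ is obtuse, or $x=z$ and $P=Q$.*

*Proof.* The inequality $x+y+z\le1$ implies $\cos x+\cos y+\cos z>1$, so we may assume the latter. By (2.2), $P,Q,R$ are unit fractions and at least two of them are right.

If $R=\frac12$, then (2.1) at $A$ or $D$ makes $x$ or $z$ obtuse. Since $x+y$ and $y+z$ exceed $\frac12$ by (2.1), we get $x+y+z>1$.

Otherwise $P=Q=\frac12$ and $R\le\frac13$. Then (3.1) gives $x=z$, and (2.3) gives $\cos x<\sin\frac y2$. Hence $2x+y>1$. ∎

**Lemma 7.** *Let $x=z$, and let $P=Q$ and $R$ be unit fractions. Suppose $lx+my=1$ has a nonnegative integer solution with $l\ge2m$, and one with $m\ge1$. Then $x,y$ are unit fractions, or $y=1-x$ and*
$$(x,P,R)=(\tfrac13,\tfrac12,\tfrac13)\quad\text{or}\quad(\tfrac1j,\tfrac13,\tfrac12),\ j=3,4,5.$$

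*Proof.* By Lemma 6, $2x+y>1$. So the first solution has $m=0$, which makes $x$ a unit fraction, and the second has $l\le1$. If $y$ is not a unit fraction, then $x\le\frac13$ and $x+my=1$. Here $m=1$, because $y>1-2x\ge\frac{1-x}2$. Now (3.1) reads
$$\cos R=\cos x\,(1-2\cos P).$$
Thus $(P,R)=(\frac12,x)$ or $(\frac13,\frac12)$, and (2.1) at $A$ bounds $x$. ∎

**Proposition 8.** *In a labelled tiling, let $AB=AC$ and $[AB]\ne[AC]$. Suppose every star containing $AB$ or $AC$ consists of two copies of each. Then, up to exchanging $B$ and $C$, the tile is a cone with apex $A$, a half spindle, one of the listed $H(p,r,s)$, or $T_{96}$. In every case $[BC]$ is a unit fraction.*

*Proof.* In such a star the two $AB$-tiles are glued along $ABD$, and the two $AC$-tiles along $ACD$. So every gluing of $ABC$ exchanges $AB$ and $AC$, and is the flip $(BC)$.

The other two gluings preserve the edge, and they reverse it both or not at all. If both did, then $DA=DB=DC$ and $[AB]=[AC]$. Hence $ABD$ and $ACD$ are always glued by reflections, and $[AD]=\frac1p$. Note also that $DB\ne DC$.

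**Case 1. $BCD$ is always glued by a reflection.**

Then $[BD]=\frac1q$, $[CD]=\frac1r$ and $[BC]=\frac1s$. The star of $BC$ involves $s$ flips, each reversing $BC$, so $s$ is even.

If $s=2$, then $q=r$ by (2.5). By (2.1), either $q=2$ and $T$ is a cone, or $(p,q)=(2,3)$ and $T$ is a half spindle.

If $s\ge4$, then $q\ne r$ by (2.5), say $q<r$. By (2.6),
$$\cos\tfrac1q+\cos\tfrac1r<2\sin\tfrac1{2p}\sin\tfrac1s\le1.$$
So $q=2$, and $(p,r,s)$ is one of
$$(2,r,4),\quad(2,3,6),\quad(2,3,8),\quad(3,3,4),\quad(4,3,4).$$
By (2.5), $T=H(p,r,s)$.

**Case 2. $BCD$ is sometimes flipped.**

We may assume $CB=CD$, so the flip is $(BD)$. Again $[BD]$ is a unit fraction. The stars of $BC$ and $CD$ give relations $m[BC]+n[CD]=1$. Here $m$ is even, because exactly the $m$ gluings along $ABC$ move $C$ to the other end of the edge. Some star has $m,n>0$, so $[BC]<\frac12$.

Let $h$ be the half-turn about the altitude of $ABC$ from $A$. It exchanges $n_B$ and $n_C$, and sends $n_A$ to $n_A+2\cos[BC]\,n_D$. Hence $T\cup hT$ is a tetrahedron with a path $D,C,B,hD$ of equal edges. By Balance, Lemma 7 applies to it with
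$$(x,y,P,R)=([CD],\,2[BC],\,[BD],\,[AD]).$$
If $x,y$ are unit fractions, the calculation of Case 1 applies. By (2.5), the solution $(\frac13,\frac12,\frac13)$ gives $T_{96}$, and $j=3$ gives $[AB]=[AC]$, which is excluded.

For $j=4,5$, every star containing $BC$ has $(m,n)=(2,1)$. Colour a tile black if its face $BCD$ is flipped, and white otherwise. Reading around the stars of $BC$ and $CD$ shows that the colour changes across $ABC$ and is kept across $ACD$. The star of $AB$ then shows that it is kept across $ABD$. So all six tiles around the edge $BD$ of a black tile are black. Their three flips reverse this edge an odd number of times, a contradiction. ∎

## 4. Tetrahedra without an equilateral face

In Sections 4 and 5 we classify the tiles that are neither cones nor rigid.

### Case 1. No three edges are equal

If $T$ has a nontrivial symmetry, it has a reflection or a half-turn, and comparing faces shows that $T$ is rigid. So the tiling is labelled. Each pair of equal adjacent edges is closed, and all remaining angles are unit fractions.

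If some angle is obtuse, Lemma 4(1) and Proposition 8 apply. Otherwise, by Lemma 3 and (2.2), at most one pair fails to consist of unit fractions. Lemma 4(2) then shows that $T$ is reflective.

### Case 2. $AB=AC=AD$

Without an equilateral face, every gluing of a face containing $A$ takes $A$ to $A$. We state the result in a form that can be used again in Section 5.

**Proposition 9.** *Suppose $AB=AC=AD$, the tile is not a cone, and $BCD$ is not equilateral. If every gluing of a face containing $A$ takes $A$ to $A$, then $T$ is reflective or one of the listed $K(r,s)$.*

*Proof.* By Parity, $[BD]=\frac1q$, $[CD]=\frac1r$ and $[BC]=\frac1s$. So $\lambda>0$ in Lemma 2.

*Subcase $BC=BD$.* Let $M$ be the midpoint of $CD$. Cutting every tile along its mirror gives a labelled tiling by $ABCM$. In it $\{AB,AC\}$ is closed and $[AM]=[BM]=\frac12$. By Lemma 4 and Proposition 8, this half is a chamber or some $H(2,r,s)$. Its double is reflective or $K(r,s)$.

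*Subcase $BCD$ is scalene.* The link of $A$ is a scalene triangle that tiles $S^2$ edge-to-edge. By Lemma 2, $q,r,s$ are distinct, so the three base angles have cosine sum above 1. The scalene triangles in (1.1) also have cosine sum above 1, and are excluded by (2.2).

If the link has angle sum 2, the four tiles at $A$ form a tetrahedron with congruent scalene faces. This larger tetrahedron tiles, is rigid, and has no mirror. By Proposition 5 it is a chamber. But its angles are three distinct unit fractions, each taken twice, contrary to (2.2).

It remains to consider $[AB]+[AC]=1$, with $t=[AD]$ a unit fraction. By (2.5), $s\ge3$. If $q,r\ge3$, then (2.6) fails:

- For $s=3$, the left side exceeds $1.5$ and the right side is below $1.3$.
- For $s\ge4$, the left side exceeds $1$ and the right side is at most $1$.

So we may take $q=2$. Lemma 2 gives $[AC]=[AB]+t$, whence $[AB]=\frac{1-t}2$. Now (2.5) and (2.6) give
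$$\cos\tfrac1r=2\sin\tfrac t2\cos\tfrac1s<2\sin\tfrac t2\sin\tfrac1s.$$
Thus $s=3$ and $\frac1r=\frac{1-t}2$. Since $r\ge4$, the link of $A$ is $(\frac14,\frac34,\frac12)$, contrary to (2.1). ∎

### Case 3. $AB=BC=CD$

If $AD$ has this length too, then $T$ is rigid. So the three edges are the only ones of their length. We use the notation of (3.1).

#### Subcase $AC\ne BD$

Here $T$ is asymmetric. We may assume $AD\ne BD$, so $Q$ is a unit fraction. If $P$ or $R$ is obtuse, then $AC=AD$, and Lemma 4(1) and Proposition 8 apply. Otherwise Lemma 3 supplies the hypothesis of Lemma 6, and $x+y+z>1$. The half stars of the path therefore have the form $x^ly^m$ or $y^mz^n$.

If $x$ is obtuse, Balance shows that all stars containing $x$ or $y$ are $x^2y^2$, and Proposition 8 applies. The same argument works for $z$.

If $y$ is obtuse, its half stars are $x^ly$ or $yz^n$. If only one kind occurs, Balance again leads to Proposition 8. Suppose both occur. Then $lx=nz=1-y<x+z$, so $l=1$ or $n=1$.

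- If $l=n=1$, then $x=z$, and (3.1) gives $P=Q$. This contradicts asymmetry.
- Otherwise, Balance gives the larger of $x,z$ a star of its own. So the larger is at most $\frac13$ and the smaller at most $\frac16$. By (2.1), $P+R>\frac23$, so $\cos P+\cos R<1$ and $P,Q,R$ are all unit fractions. By symmetry let $x\le\frac16$. Then (2.1) gives $P=R=\frac12$, and (3.1) gives $z=\frac12$, a contradiction.

If none of $x,y,z$ is obtuse, Lemmas 3 and 6 and asymmetry show that they are unit fractions. So are $P,R$, by Lemma 4(2) when $AC=AD$. Hence $T$ is reflective.

#### Subcase $AC=BD\ne AD$

Here $x=z$ and $P=Q$. The faces $ABC,BCD$ are isosceles and the other two are scalene. Orient the legs of the isosceles faces towards their apex. Orient $AB$ and $AD$ in the face $ABD$ away from $A$, and transfer this to $ACD$ by congruence. Gluings respect these orientations. The two faces at $BC$ disagree, as do the two at $AD$, while those at $AB$ and $CD$ agree.

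Together with Parity, this makes all exponents even. So $P,R$ are unit fractions, and by Balance Lemma 7 applies. Its solutions are reflective or a half spindle, except for $j=4,5$.

In those two cases, cut every tile by the plane through $BC$ and the midpoint $M$ of $AD$. The halves form a labelled tiling with $MB=MC$. Each star of these two edges has two copies of each, and their angles differ by (2.5). Proposition 8 then says that $\frac y2=\frac{j-1}{2j}$ is a unit fraction, which is false.

#### Subcase $AC=BD=AD$

Now the two paths play the same role, and we may exchange $(x,y)$ with $(P,R)$. The stars give relations
$$lx+m\tfrac y2=1\qquad\text{and}\qquad lP+m\tfrac R2=1.$$
In each system, the totals of $l$ and of $m$ are equal. Put $u=\cos AB$ and $v=\cos AC$, so $u\ne v$.

If $x$ is obtuse, Balance gives $l=m=1$ throughout the first system. The tiles around $BC$ are then $ABCD$, $EABC$ and $BCDE$, each written in the order of its path. So the Gram matrix of $A,B,C,D,E$ is circulant. The unique linear dependence among these points is invariant under the cyclic shift, so it is $A+B+C+D+E=0$. This gives $u+v=-\frac12$, the five-tile family. The same holds if $P$ is obtuse.

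Suppose $x,P\le\frac12$. We derive a contradiction.

*The angles $y,R$ are acute.* The vectors $n_A+n_D$, $n_B+n_C$ have nonpositive inner product. Up to positive factors, they form the dual basis to $A+D$, $B+C$. Hence $u+v\ge0$. Projecting orthogonally to the edges $AC$ and $BC$ shows that $\cos P$ and $\cos y$ have the signs of
$$v(1+v)-u(u+v)\qquad\text{and}\qquad u(u-v)^2+v(1-u)^2.$$
Exchanging $u,v$ gives the signs of $\cos x$ and $\cos R$. The larger of $u,v$ is positive, so $\cos x,\cos P\ge0$ forces both to be positive. Therefore $y,R<\frac12$.

*We have $R>\frac13$.* Otherwise (2.3) gives $\cos x+\cos P<\sigma$, where $\sigma=\sin\frac y2$. The function $g(\tau)=\tau\sqrt{1-\tau^2}$ is concave on $[0,1]$, and $g'(\sigma)\ge\cos y>0$. By (3.1),
$$g(\sigma)\le\cos R\sin y\le g(\cos x)+\cos P\cos y<g(\cos x)+(\sigma-\cos x)g'(\sigma)\le g(\sigma),$$
which is absurd.

Now assume $P\ge x$. By (2.2), $P>\frac13$. If $P=\frac12$, then $\frac R2$ is a unit fraction. If $P<\frac12$, a relation with $l\ge m$ must be $2P+\frac R2=1$. A relation with $m>l$ then has $l\le1$, and again makes $\frac R2$ a unit fraction. Since $\frac13<R<\frac12$, we obtain
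$$R=\tfrac25,\qquad P\in\{\tfrac25,\tfrac12\}.\tag{4.1}$$
If $P=R$, Lemma 1 gives $BC=BD$, which is false. If $P=\frac12$, then (3.1) for the two paths reads
$$\cos R\sin y=\sin x\cos x,\qquad\cos y\sin R=\cos x\cos R.$$
Eliminating $y$ gives $\cos x=\sin R$ or $\cos x=\cot R$. The first violates (2.1). The second gives $\cos x=0.32\ldots$ and $\cos y=0.10\ldots$, so $x,y\in(\frac13,\frac12)$ and $y\ne\frac25$. But the argument for (4.1), applied to $(x,y)$, gives $y=\frac25$.

## 5. Tetrahedra with an equilateral face

Let $ABC$ be equilateral with side $a$. Put $x=[BC]$, $y=[AC]$, $z=[AB]$ and $k=\cos\angle BAC<\frac12$. The cosine law in the three links gives
$$\begin{aligned}\cos[AD]&=k\sin y\sin z-\cos y\cos z,\\ \cos[BD]&=k\sin x\sin z-\cos x\cos z,\\ \cos[CD]&=k\sin x\sin y-\cos x\cos y.\end{aligned}\tag{5.1}$$
In particular,
$$[BD]\le\tfrac13\ \Rightarrow\ \cos x\cos z<0,\qquad[CD]\le\tfrac13\ \Rightarrow\ \cos x\cos y<0.\tag{5.2}$$
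The next lemma holds for cones and rigid tiles as well.

**Lemma 10.** *Suppose $DB=DC$, and every face containing $D$ is glued by a reflection taking $D$ to $D$. Then the mirror of $T$ cuts it into two chambers, or $T$ is $T_{96}$, $T_{1200}$, $T_{1440}$ or $T_{1800}$.*

*Proof.* We have $y=z$, $[AD]=\frac2p$ and $[BD]=[CD]=\frac1q$. The other half stars are $x^my^n$, and the total of $n$ is twice that of $m$. So $y$ is not obtuse. If $x,y$ are unit fractions, the halves are chambers. Assume they are not both unit fractions. Then neither is right, and $x\ne y$.

Put $c=\cos y$ and $\gamma=1-2\cos\frac2p$. By (5.1), $k<\frac12$ means $3c^2<\gamma$. Hence $p\in\{3,4,5\}$. If $x$ is obtuse, Balance gives $x+2y=1$ or $x+y=1$. So three cases remain.

*The case $x+2y=1$.* By (5.1),
$$\cos\tfrac1q=c(4c^2-\gamma)<(\gamma/3)^{3/2}.$$
For $q=2$ we get $y=\frac14,\frac13,\frac25$ when $p=3,4,5$. Only the last is not a unit fraction, and it gives $T_{1200}$. For $q\ge3$, the bound forces $p=q=3$. Then $(2c+1)(4c^2-2c-1)=0$, so $y=\frac15$ and $T=T_{1440}$.

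*The case $x+y=1$.* By Balance, $y$ has a star of its own, so $y\le\frac13$. From $3c^2<\gamma$ we get $p=3$, or $p=4$ and $y=\frac13$. The latter is $T_{96}$.

Let $p=3$. The $2q$ tiles around an edge $DB$ or $DC$ have total solid angle $2q(x+y+\frac1q-1)=2$ at its base end, which is half a sphere. Call a vertex *full* if two such groups meet there. The star of an edge $BC$ is $x^2y^2$, and its two $y$-tiles have $A$ at the same end. That end is not full, and the other end is full. But the edges $BC$ of the three tiles around $AD$ form a triangle, a contradiction.

*The case of acute $x$ with $x+2y\ne1$.* By (5.2), $q=2$. Eliminating $k$ from (5.1) gives
$$\cos\tfrac2p\,\sin x=\cos y\sin(y-x).$$
For $p=4$ this gives $x=y$, which is excluded. For $p=5$ we have $y>\frac13$, so a half star with $n\ge2m$ must be $xy^2$, also excluded. For $p=3$ it gives $x=2y$, so $y$ is a unit fraction. Then $x<\frac12$ and $3c^2<2$ force $y=\frac15$, and $T=T_{1800}$. ∎

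If $DA=DB=DC$, then $T$ is rigid. We sort the other tiles by the number of edges at $D$ of length $a$.

### Case 1. No edge at $D$ has length $a$

If exactly two of these edges are equal, Lemma 10 applies. Suppose they are distinct. Then $x,y,z$ are distinct and have even exponents, and the angles at $D$ are unit fractions. By (2.1), one of the latter is right, say $[AD]$. Thus $k=\cot y\cot z$ and $y+z>\frac12$.

If $[BD]$ were right too, (5.1) would give $z=\frac12$, and $T$ would be a cone. So $[BD]\le\frac13$, and likewise $[CD]\le\frac13$. The angles $y,z$ are not both obtuse, since each of their occurrences would need its own $x$. By (5.2), $x$ is obtuse and $y,z$ are acute.

The half stars containing $x$ are therefore $xy^m$ or $xz^n$. If only one kind occurs, Balance and Proposition 8 apply. If both occur, Balance gives $\frac1m+\frac1n\ge1$, and $m\ne n$. We may assume $n=1$, so that $z=1-x=my$ with $m\ge2$.

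Some $z$ lies in a star without $x$, so $y$ is a unit fraction. By (2.6) at $B$, $\sin y>\frac12$. As $z$ is acute, $y=\frac15$ and $z=\frac25$. Then (5.1) gives
$$T=(\tfrac25,\tfrac15,\tfrac12;\tfrac13,\tfrac13,\tfrac35).$$
We exclude this by volume. In the 600-cell, take one cell and the 16 others that share an edge with it. This cluster has 24 boundary triangles, one in each chamber of its tetrahedral symmetry group. The edges of each triangle lie in one, two and three cells of the cluster. Joining the centre to these triangles thus cuts the cluster into 24 copies of $T$. A tiling would need $f=24\cdot600/17$, which is not an integer.

### Case 2. $DB=DC=a\ne DA$

Cut every tile through $BC$ and the midpoint of $AD$. The halves satisfy Lemma 10 with $q=2$. If they consist of two chambers, then $T$ is reflective. The double of $T_{1200}$ is regular, and the double of $T_{1800}$ is $T_{900}$.

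### Case 3. $DA=a\ne DB,DC$

Put $t=[AD]$. By Parity, $[BD]=\frac1q$ and $[CD]=\frac1r$, say with $q\le r$. So $\lambda>0$ in Lemma 2. The stars of length $a$ obey these rules:

- The exponent of $x$ is even.
- If $DB\ne DC$, the exponents of $y,z,t$ have the same parity.
- If $DB=DC$, then $y=z$ and their total exponent is even.
- A star containing both $x$ and $t$ contains $y$ or $z$.

By (5.2), there are three subcases.

#### Subcase $q\ge3$, with $x$ acute and $y,z$ obtuse

In every star, the total exponent of $y$ and $z$ is 0 or 2.

Suppose $y+z+t=2$. Then $t=1-\varphi_{BC}$ is obtuse. The star $t^3$ would require $y=z=t$, making $BCD$ equilateral. So every star containing $t$ is $yzt$, and by Balance these use up all $y$ and $z$. Every gluing of $ABC$ therefore fixes $A$, and Proposition 9 applies.

Suppose $y+z+t\ne2$. Each star containing $y$ or $z$ has at least two angles from $x,t$. By Balance, all stars are among
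$$x^2y^2,\quad x^2z^2,\quad t^2y^2,\quad t^2z^2.$$
If $DB\ne DC$, then $y\ne z$, so $x$ is paired with just one of them, and Proposition 8 applies. If $DB=DC$, every $x$ lies in $x^2y^2$, so every gluing of $ABC$ moves $A$. But in the star $t^2y^2$ the other three gluings fix $A$, a contradiction.

#### Subcase $q\ge3$, with $x$ obtuse and $y,z$ acute

By (2.1), $x+y$ and $x+z$ exceed $\frac23$, while $t>\frac13$ and $y+z+t>1$. So no star contains both $x$ and $t$.

Lemma 2 gives $\varphi_{BC}<\frac12-x$, whence $x+y<1$ and $x+z<1$. A half star containing $x$ thus contains at least two of $y,z$. By Balance it contains exactly two, these use up all $y,z$, and $t$ occurs only by itself.

If $DB=DC$, Lemma 10 now applies. Otherwise $t\le\frac12$, so $y+z>\frac12$ and $xyz$ is not a half star. Then $x+2y=x+2z=1$, contrary to $y\ne z$.

#### Subcase $q=2$

Here $\varphi_{BD}=0$. By Lemma 2, $r\ge3$ and $x,z,t$ are acute. By (5.2), $y$ is obtuse. Moreover
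$$y=z+t,\qquad\cos x\sin t=\cos\tfrac1r\sin z,\qquad k=\cot x\cot z.\tag{5.3}$$
From (5.1) and $k<\frac12$ we get $\cos t<-\frac14\cos t-\frac34\cos(y+z)$. So $\cos t<\frac35$ and $t>\frac14$.

Next, $x+y+t>1$. For $r\ge4$ this follows from (2.1) at $C$. For $r=3$ it follows from $\cos x\le1/(2\sin t)<\sin t$. Also $x+z>\frac12$, by (2.1) at $B$.

A star containing $y$ is $y^2$ or $yzt$ times even powers of $x,z,t$. By the inequalities above, it gives one of
$$y+t=1,\qquad y+mz=1,\qquad y+lx=1.$$
Note that $z\ne t$ by Lemma 1, since $CB\ne CD$.

If $y+t=1$, then $z=1-2t$. By (5.3) and (2.6),
$$\cos x=2\cos\tfrac1r\cos t<2\sin\tfrac1r\cos t.$$
So $r=3$ and $x=t$. Then (5.1) gives $\cos t=2\cos t\cos z$, and $z=t=\frac13$, a contradiction.

If $y+z=1$, then $t=1-2z$, and (5.1) gives $k=1-2\cot^2z$. By (5.3),
$$\cos^2\tfrac1r=4\cos^2x\cos^2z=\frac{8k^2(1-k)}{(2k^2-k+1)(3-k)}.$$
For $0<k<\frac12$, the numerator is below 1 and the denominator is above 2. So $r=3$ and $(3k-1)(10k^2-5k-3)=0$. Hence $k=\frac13$, and again $z=t=\frac13$.

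The relations with $l\ge2$ and $m\ge2$ cannot both hold, because $x+z>1-y$. Either one alone violates Balance. Therefore $x+y=1$.

Now $t=1-x-z$, and (5.1) gives $\cos t=2\cos x\cos z$, so $k=\frac13$. Then $\cos\frac1r=\frac13(1+2\cos^2x)\ge\frac12$, which gives $x\le\frac13\le z$. This excludes $y+mz=1$. By Balance, all stars containing $x$ or $y$ are $x^2y^2$, and Proposition 8 applies.

## 6. Cones

Let $T$ be a cone with apex $A$ that tiles $S^3$. We must show that the link of $A$, which is congruent to $BCD$, tiles $S^2$ edge-to-edge. This is clear if all gluings of faces containing $A$ fix $A$. In particular, it holds when no side of $BCD$ has length $\frac12$.

### Case 1. At least two sides of $BCD$ have length $\frac12$

The link is $(\frac12,\frac12,t)$, and the other five angles of $T$ are right. If $t\ne\frac12$, Parity shows that a star containing $t$ has an even number of right angles. So $t=\frac2n$, and the link is in (1.1).

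### Case 2. Only $BC$ has length $\frac12$

The notation and parity rules of Section 5, Case 3 apply, with $x=\frac12$ and $k=0$. Thus
$$\cos t=-\cos y\cos z.\tag{6.1}$$
None of $y,z,t$ is right, since otherwise two would be, and we would be in Case 1. Summing over all stars of length $\frac12$ shows that $y+z+t$ is rational.

We may assume that some gluing moves $A$. Then there is a star $\Sigma$ with exactly two angles $x$. Its other angles add up to 1, whereas $y+z+t>1$.

If $y=z$, then $\Sigma$ contains no $t$. So $y$ is acute, and $y,z,t$ are rational.

If $y\ne z$, the exponents in $\Sigma$ are even, so its other angles are acute. By (6.1), exactly one of $y,z,t$ is obtuse. Call it $\alpha$, and call the others $\beta,\gamma$. Give $\alpha,\beta,\gamma,x$ the weights $-2,1,1,0$. As $\Sigma$ has positive weight, some star has negative weight. Since $3\alpha+\beta+\gamma>2$ and $2\alpha+2x>2$, that star is $\alpha^2\beta^2$, up to exchanging $\beta$ and $\gamma$. Thus $\alpha+\beta=1$, and $\gamma$ is rational.

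The star $\Sigma$ gives $m\beta+n\gamma=\frac12$. If $m=0$, the link is $(\beta,1-\beta,\frac1{2n})$, which tiles $S^2$. If $m>0$, all three angles are rational.

It remains to solve (6.1) in rational angles. Write it as
$$(2\cos y)(2\cos z)=-2\,(2\cos t),$$
where the three bracketed numbers are algebraic integers. Fix a valuation above 2, normalized so that 2 has valuation 1. For a root of unity $\omega\ne1$, the valuation of $1-\omega$ is $2^{1-j}$ if $\omega$ has order $2^j$, and is zero otherwise.

So for rational $\theta\in(0,1)$ with $\theta\ne\frac12$, the valuation of $2\cos\theta$ is at most $\frac12$, with equality only for $\theta=\frac14,\frac34$. Hence $y,z\in\{\frac14,\frac34\}$, and they are not both $\frac34$. The link is $(\frac14,\frac14,\frac23)$ or $(\frac14,\frac34,\frac13)$, and both tile $S^2$ edge-to-edge. This completes the proof of the Theorem.

## References

[1] E. Bongiovanni, A. Diaz, A. Kakkar, N. Sothanaphan. The least-area tetrahedral tile of space. arXiv:1709.04139.

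[2] A. A. Chentouf, Y. Sun. Tetrahedra tiling problem. arXiv:2312.01654.

[3] H. M. Cheung, H. P. Luk, M. Yan. Tilings of the sphere by congruent quadrilaterals or triangles. arXiv:2204.02736.

[4] H. S. M. Coxeter. *Regular Polytopes*, 3rd ed. Dover, 1973.

[5] A. L. Edmonds. The geometry of an equifacetal simplex. *Mathematika* 52, 2005.

[6] A. L. Edmonds. Sommerville's missing tetrahedra. *Discrete Comput. Geom.* 37, 2007.

[7] C. Godsil, G. Royle. *Algebraic Graph Theory*. Springer, 2001.

[8] Y. Liao, E. Wang. Tilings of the sphere by congruent quadrilaterals II: edge combination $a^3b$ with rational angles. arXiv:2205.14936.

[9] E. Molnár, I. Prok, J. Szirmai. Classification of tile-transitive 3-simplex tilings and their realizations in homogeneous spaces. In *Non-Euclidean Geometries*, Springer, 2006.

[10] L. E. Renner. Descent systems for Bruhat posets. *J. Algebraic Combin.* 29, 2009.

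[11] D. M. Y. Sommerville. Division of space by congruent triangles and tetrahedra. *Proc. Roy. Soc. Edinburgh* 43, 1923.

[12] Y. Ueno, Y. Agaoka. Classification of tilings of the 2-dimensional sphere by congruent triangles. *Hiroshima Math. J.* 32:463–540, 2002.
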